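\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\ee}{{\rm e}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spann}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title{\textbf{The Exact Loss in Kolmogorov Widths under Holomorphic Mappings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how much a holomorphic mapping between complex Banach spaces can slow down the algebraic decay of Kolmogorov widths. If a compact set has widths $O(n^{-s})$, we prove that its image has widths at most $n^{-s}\exp\bigl(C(\log n)^{(s+1)/(2s+1)}\bigr)$. A lower bound of the same form holds for the diffusion equation on any bounded domain, with an explicit convex set of coefficients. This closes the gap between the upper bound $n^{-s+\varepsilon}$ and the example $n^{-s}(\log n)^s$ of Li and Zhang. We also characterize the parameter spaces on which the worst exponent occurs. For Hilbert parameter spaces the exponent drops to $(2s+1)/(4s+1)$, and we find the optimal constant in front of it. The upper bounds come from a Taylor expansion along holomorphic curves, combined with a localization that depends on $n$.
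\end{abstract}

\section{Introduction}

Linear model reduction approximates all solutions of a parametrized partial differential equation (PDE) from one space of small dimension. The smallest error that such a space can achieve on a compact subset $\K$ of a Banach space $X$ is the Kolmogorov width
\[
d_n(\K)_X:=\inf_{\dim V\le n}\ \sup_{x\in\K}\dist(x,V)_X .
\]
In applications $\K$ is a set of parameters, $u:\K\to Y$ is the solution map, and one wants to know the widths of the solution manifold $u(\K)$. They govern, for example, the convergence of greedy reduced basis algorithms \cite{Binev}. Usually only the widths of $\K$ are known, together with the fact that $u$ extends holomorphically.

We therefore work under the following hypothesis, in which $X,Y$ are complex Banach spaces and $s,A,\rho>0$.
\begin{itemize}
\item[(H)] The set $\K\subset X$ is compact and $\limsup_{n\to\infty}n^sd_n(\K)_X\le A$. The map $u:\cO\to Y$ is bounded and holomorphic on an open set $\cO\supset\{x:\dist(x,\K)_X<\rho\}$.
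\end{itemize}
Every open neighborhood of $\K$ satisfies the last inclusion for some $\rho>0$.

Under (H), Cohen and DeVore \cite{CD} obtained $d_n(u(\K))_Y=O(n^{-t})$ for $t<s-1$. Li and Zhang \cite[Theorem 1.1]{LZ} extended this to all $t<s$. They also found a quadratic map between Hilbert spaces with $d_n(u(\K))_Y\asymp n^{-s}(\log n)^s$ \cite[Theorem 1.2]{LZ}. To our knowledge these are the best general bounds available. More is known in special settings. The rate $n^{-s}$ is preserved for one-dimensional diffusion problems with H\"older coefficients \cite[Remark 2.3]{BC}. For polynomial approximation on infinite-dimensional polydiscs, factors $\exp(c\sqrt{\log n})$ arise from counting partitions \cite{Bonito}.

We measure the loss by
\[
L_n:=\log\bigl(n^s\,d_n(u(\K))_Y\bigr)\in[-\infty,\infty).
\]
The results of \cite{LZ} place its worst-case growth between $\log\log n$ and $o(\log n)$. The aim of this paper is to find the true order. Our main result is the following.

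\begin{theorem}\label{thm1}
Under \textup{(H)},
\[
\limsup_{n\to\infty}\frac{L_n}{(\log n)^{(s+1)/(2s+1)}}\le C_s\Bigl(\frac A\rho\Bigr)^{1/(2s+1)},
\]
where $C_s$ depends only on $s$. In particular, there is $C<\infty$ such that
\[
d_n(u(\K))_Y\le n^{-s}\exp\Bigl(C(\log n)^{\frac{s+1}{2s+1}}\Bigr),\qquad n\ge2 .
\]
\end{theorem}

The assumptions are those of \cite[Theorem 1.1]{LZ}, so the bound applies to the linear and nonlinear PDEs discussed in \cite{CD,LZ}. Our second result shows that the most familiar of these already attains it. Let $\Omega\subset\R^d$, $d\ge1$, be a bounded domain and let $0\ne f\in L^2(\Omega;\R)$. Put $X=L^\infty(\Omega;\mathbb C)$, $Y=H^1_0(\Omega;\mathbb C)$ and $\cO=\{a:\|a-1\|_X<3/4\}$. Define $u(a)\in Y$ by
\begin{equation}\label{pde}
\int_\Omega a\nabla u(a)\cdot\nabla v=\int_\Omega fv,\qquad v\in Y .
\end{equation}
By Lax--Milgram theory, $u$ is bounded and holomorphic on $\cO$; see \cite[Section 4]{CD}.

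\begin{theorem}\label{thm2}
Let $u$ be given by \eqref{pde}. For all $s,A>0$ there is a compact convex set $\K$ of real coefficients with values in $[1/2,3/2]$ such that \textup{(H)} holds with $\rho=1/4$, $d_n(\K)_X\asymp n^{-s}$, and
\[
\liminf_{n\to\infty}\frac{L_n}{(\log n)^{(s+1)/(2s+1)}}\ge c_sA^{1/(2s+1)},
\]
where $c_s>0$ depends only on $s$.
\end{theorem}

Thus the powers of $\log n$ and of $A/\rho$ in Theorem \ref{thm1} are both optimal. In particular, no bound $n^{-s}(\log n)^b$ holds for general coefficient sets in \eqref{pde}.

The loss is smaller when the parameter space has better geometry. For $1\le q\le2$ put
\[
\theta_q:=\frac{qs+1}{2qs+1}\in\Bigl(\frac12,1\Bigr),
\]
which is strictly decreasing in $q$. Recall that $X$ has \emph{Fourier type} $q$ with constant $C_X$ if all finite sequences $(x_k)$ in $X$ satisfy
\begin{equation}\label{fourier}
\Bigl\|\sum_kx_kz^k\Bigr\|_{L^{q'}(\mathbb T;X)}\le C_X\Bigl(\sum_k\|x_k\|^q\Bigr)^{1/q}.
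\end{equation}
Here $1/q+1/q'=1$ and the unit circle $\mathbb T$ has measure one. Every Banach space has Fourier type $1$ with $C_X=1$, and $L^p$ has Fourier type $\min\{p,p'\}$ \cite{Peetre}.

\begin{theorem}\label{thm3}
If \textup{(H)} holds and $X$ has Fourier type $q\in[1,2]$, then
\begin{equation}\label{upperq}
\limsup_{n\to\infty}\frac{L_n}{(\log n)^{\theta_q}}\le C_s\Bigl(\frac{C_XA}\rho\Bigr)^{q/(2qs+1)}.
\end{equation}
For $X=\ell_q$ and all $s,A>0$, there is an example satisfying \textup{(H)}, with $Y$ a Hilbert space and $\rho=1/4$, for which $\liminf_n L_n/(\log n)^{\theta_q}\ge c_{s,q}A^{q/(2qs+1)}$, where $c_{s,q}>0$.
\end{theorem}

For Hilbert parameter spaces we obtain the optimal constant as well.

\begin{theorem}\label{thm4}
If \textup{(H)} holds and $X$ is a Hilbert space, then
\[
\limsup_{n\to\infty}\frac{L_n}{(\log n)^{(2s+1)/(4s+1)}}\le\frac{4s+1}{2}\Bigl(\frac{2sA^2}{\rho^2}\Bigr)^{1/(4s+1)}.
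\]
For all $s,A,\rho>0$ there is an example satisfying \textup{(H)}, with $X$ and $Y$ separable Hilbert spaces, for which the limit exists and equality holds.
\end{theorem}

These two exponents are the extreme cases. For fixed $s$, let $\theta(X)$ be the infimum of all $\theta>0$ such that $\limsup_nL_n/(\log n)^\theta<\infty$ whenever (H) holds with parameter space $X$.

\begin{corollary}\label{cor}
Every infinite-dimensional $X$ satisfies $\theta_2\le\theta(X)\le\theta_1$. Moreover, $\theta(X)=\theta_1$ if and only if $X$ contains the spaces $\ell_1^D$, $D\ge1$, with uniformly bounded distortion.
\end{corollary}

Several ingredients come from earlier work. Dyadic telescoping and localization were used in \cite{CD}. Li and Zhang \cite{LZ} saw that the dyadic blocks should be kept intact. For exponentially decaying widths they also counted symmetric tensors and built examples from square-free monomials. We bring both of these devices to the algebraic regime. In addition, we encode the blocks in a single holomorphic curve and let the number of patches grow with $n$. For the lower bounds we spread a growing number of small spikes over many scales.

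Section \ref{sec2} collects standard tools. Section \ref{sec3} proves \eqref{upperq}, and with it Theorem \ref{thm1}. Section \ref{sec4} treats the diffusion equation. Section \ref{sec5} contains the remaining proofs, and Section \ref{sec6} concludes.

\section{Preliminaries}\label{sec2}

\subsection{Notation}
We write $\N=\{0,1,\dots\}$ and $\N_+=\N\setminus\{0\}$. The open ball in $X$ is $B_X(a,r)$, and $\mathbb D_R=\{z\in\mathbb C:|z|<R\}$. Throughout,
\[
T:=\log n,\qquad C_u:=\sup_{\cO}\|u\|_Y .
\]
Asymptotic notation refers to $n\to\infty$ with all other data fixed, and $a\sim b$ means $a/b\to1$. We use freely that $d_n(Q\K)\le\|Q\|\,d_n(\K)$ for linear $Q$, and that $d_n$ is $1$-Lipschitz for the Hausdorff distance.

\subsection{Complex analysis in Banach spaces}
We need the Taylor expansion and the Cauchy inequalities in the following form.

\begin{lemma}[{\cite[Chapter II]{Mujica}}]\label{taylor}
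If $B_X(a,r)\subset\cO$, then $u(a+y)=u(a)+\sum_{m\ge1}P_m(y)$ for $\|y\|<r$. Here $P_m(y)=\check P_m(y,\dots,y)$ for a continuous symmetric $m$-linear map $\check P_m$, and
\[
\|P_m(y)\|\le C_u(\|y\|/r)^m,\qquad y\in X.
\]
\end{lemma}

The classical construction of outer functions turns a mean bound into a uniform one.

\begin{lemma}\label{outer}
Let $R>1$ and let $G:\overline{\mathbb D_R}\to X$ be continuous, and holomorphic in $\mathbb D_R$. Suppose that the mean of $\|G\|$ over $|z|=R$ is at most $\Lambda_0$, where $\Lambda_0>0$. Then there is a holomorphic $\psi:\mathbb D_R\to\mathbb C$ with $\psi(1)=1$ and
\[
\sup_{\mathbb D_R}\|\psi G\|\le2\,\frac{R+1}{R-1}\,\Lambda_0 .
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be holomorphic in $\mathbb D_R$, with $\operatorname{Re}\Phi$ equal to the Poisson integral of $\log(\Lambda_0+\|G\|)$. The function $\|\ee^{-\Phi}G\|$ extends continuously to the boundary, where it is at most $1$. By the maximum principle it is at most $1$ in $\mathbb D_R$. The Poisson kernel at the point $1$ is bounded by $(R+1)/(R-1)$, so Jensen's inequality gives $|\ee^{\Phi(1)}|\le2\Lambda_0(R+1)/(R-1)$. Take $\psi=\ee^{\Phi(1)-\Phi}$.
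\end{proof}

\subsection{Covering and covariance estimates for Kolmogorov widths}

\begin{lemma}\label{cover}
Let $\dim V\le N$, $\eta>0$, and let $v:\K\to V$ satisfy $\|x-v(x)\|\le\eta$. Then there are $a_1,\dots,a_M\in v(\K)$ such that every $v(x)$ is within $\eta$ of some $a_i$, and
\[
M\le\bigl(3+2\eta^{-1}\textstyle\sup_\K\|x\|\bigr)^{2N}.
\]
\end{lemma}

\begin{proof}
Take a maximal $\eta$-separated subset of $v(\K)$ and compare volumes in $V$, whose real dimension is at most $2N$.
\end{proof}

The next averaging argument goes back to Ismagilov \cite{Ismagilov}; see also the orthogonal-spike estimate in \cite{LZ}.

\begin{lemma}\label{cov}
Let $\F$ be a finite subset of a Hilbert space and $\mu$ a probability measure on $\F$. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the eigenvalues of $C_\mu=\int\langle\cdot,x\rangle x\,d\mu(x)$. Then
\[
d_n(\F)^2\ge\sum_{j>n}\sigma_j,\qquad n\ge0.
\]
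In particular, a set of $2n$ orthogonal vectors of norm at least $c$ has $n$-width at least $c/\sqrt2$.
\end{lemma}

\begin{proof}
For an orthogonal projection $Q$ of rank at most $n$,
\[
\int\|x-Qx\|^2d\mu=\tr C_\mu-\tr(QC_\mu)\ge\sum_{j>n}\sigma_j .
\]
For the last assertion, take $\mu$ uniform.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

All the claimed upper bounds are continuous in $A$. When proving them we may therefore increase $A$ slightly and assume that
\begin{equation}\label{strict}
d_l(\K)_X<Al^{-s}\quad\text{for all sufficiently large }l.
\end{equation}

\subsection{Upper bounds from holomorphic curves}

Let $t>0$ and $R>1$. Consider a nonempty finite or infinite sequence $(\varphi_j)$ in $X$, with \emph{levels} $k_j\in\N$ and \emph{weights} $w_j:=R^{-k_j/t}$ satisfying
\[
\sum_jw_j\le Z<\infty,\qquad \sup_jw_j\le\omega .
\]
We call a holomorphic curve $g(z)=\sum_{k\ge0}g_kz^k$ from $\mathbb D_R$ to $X$ \emph{adapted} if
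\[
g_k\in\spann\{\varphi_j:k_j\le k\}\quad\text{for every }k.
\]
These spaces are nested. Hence an adapted curve stays adapted when it is multiplied by a scalar holomorphic function.

\begin{lemma}\label{key}
Let $\F\subset\K$ and let $B_X(a_i,r)\subset\cO$ for $1\le i\le M$. Suppose that every $x\in\F$ can be written as $x=a_i+g(1)$, with some $i$ and some adapted curve $g$ satisfying $\sup_{\mathbb D_R}\|g\|\le\Lambda$, where $\Lambda>0$. Let $0<\alpha<1$, put
\[
\lambda:=\Bigl(\frac{\Lambda}{\alpha r}\Bigr)^{1/t},
\]
and assume $\lambda\omega<1$. Then, for $n\ge2M$,
\[
d_n(u(\F))_Y\le\frac{C_uR}{R-1}\Bigl(\sum_{m\ge1}m^{2t}\alpha^m\Bigr)\Bigl(\frac{4M}{n}\Bigr)^t\exp\Bigl(\frac{t\lambda Z}{1-\lambda\omega}\Bigr).
\]
\end{lemma}

\begin{proof}
We truncate each Taylor term by total level, as in Smolyak's construction \cite{Smolyak}, and count dimensions by Rankin's trick.

Put $\Xi:=\exp(\lambda Z/(1-\lambda\omega))$. Since $-\log(1-\xi)\le\xi/(1-\xi)$ for $0\le\xi<1$,
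\begin{equation}\label{euler}
\lambda^m\sum_{j_1\le\dots\le j_m}w_{j_1}\cdots w_{j_m}\le\prod_j(1-\lambda w_j)^{-1}\le\Xi .
\end{equation}
Let $\nu_m:=n/(4Mm^2)$ and define $\tau_m\in\R$ by $R^{\tau_m/t}\lambda^{-m}\Xi=\nu_m$. With $P_{i,m}$ the Taylor terms at $a_i$ from Lemma \ref{taylor}, set
\[
W_{i,m}:=\spann\bigl\{\check P_{i,m}(\varphi_{j_1},\dots,\varphi_{j_m}):\ j_1\le\dots\le j_m,\ k_{j_1}+\dots+k_{j_m}\le\tau_m\bigr\}.
\]
Each tuple in this definition has $w_{j_1}\cdots w_{j_m}\ge R^{-\tau_m/t}$. So \eqref{euler} gives $\dim W_{i,m}\le\nu_m$. The space $W$ spanned by all $u(a_i)$ and all $W_{i,m}$ therefore satisfies
\[
\dim W\le M+M\sum_{m\ge1}\nu_m\le n.
\]

Now let $x=a_i+g(1)\in\F$. The curve $g$ vanishes at $0$ to order at least $\min_jk_j$. The Schwarz lemma gives
\[
\|g(1)\|\le\Lambda\omega^t<\Lambda\lambda^{-t}<r,
\]
and so $u(x)=u(a_i)+\sum_mP_{i,m}(g(1))$. Expand
\[
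P_{i,m}(g(z))=\sum_{k\ge0}c_kz^k,\qquad c_k=\sum_{l_1+\dots+l_m=k}\check P_{i,m}(g_{l_1},\dots,g_{l_m}).
\]
Since $g$ is adapted and $\check P_{i,m}$ is symmetric, $c_k\in W_{i,m}$ for $k\le\tau_m$. The one-variable Cauchy inequality gives $\|c_k\|\le C_u(\Lambda/r)^mR^{-k}$. Hence, whatever the sign of $\tau_m$,
\[
\dist\bigl(P_{i,m}(g(1)),W\bigr)\le\frac{C_uR}{R-1}\Bigl(\frac\Lambda r\Bigr)^mR^{-\tau_m}
=\frac{C_uR}{R-1}\,\alpha^m\Bigl(\frac{\Xi}{\nu_m}\Bigr)^t .
\]
Summing over $m$ proves the lemma.
\end{proof}

We will apply the lemma for large $n$, with $\alpha\in(0,1)$ and $\beta>0$ fixed, and with
\begin{equation}\label{param}
\delta:=\beta T^{\theta_q-1},\qquad t:=\frac{s-\delta/2}{1+\delta}.
\end{equation}
Then $\delta\to0$ and $0<s-t\le(s+\frac12)\delta$, so that $\delta^{1/t}\sim\delta^{1/s}$. The definition of $\theta_q$ gives
\begin{equation}\label{balance}
\delta T=\beta T^{\theta_q},\qquad\delta^{-1-1/(qs)}=\beta^{-1-1/(qs)}T^{\theta_q}.
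\end{equation}
Suppose in addition that
\begin{equation}\label{small}
\log M+\log\frac R{R-1}=o(T^{\theta_q}).
\end{equation}
Then $n\ge2M$ for large $n$, and the conclusion of Lemma \ref{key} becomes
\begin{equation}\label{asym}
\log\bigl(n^sd_n(u(\F))_Y\bigr)\le\bigl(s+\tfrac12\bigr)\beta T^{\theta_q}+\frac{s\lambda Z}{1-\lambda\omega}+o(T^{\theta_q}).
\end{equation}

\subsection{Proof of Theorem \ref{thm1}}
We prove \eqref{upperq}. Theorem \ref{thm1} is the case $q=1$, $C_X=1$.

\step{Step 1: Choice of parameters.}
Take $\beta:=(C_XA/\rho)^{q/(2qs+1)}$ in \eqref{param}, and let $n$ be so large that $\delta\le\min\{1,s\}$. Put
\[
R:=2^{s-\delta/2},\quad r:=\frac\rho2,\quad\alpha:=\frac12,\quad
c_1:=8(1+2^s)\frac{2^{s/2}+1}{2^{s/2}-1},\quad\Lambda:=c_1C_XA\,\delta^{-1/q}.
\]
Then
\begin{equation}\label{lam}
\lambda=(4\Lambda/\rho)^{1/t}\sim(4c_1)^{1/s}\beta^{2+1/(qs)}\delta^{-1/(qs)}.
\end{equation}
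Let $J$ be the integer with $2\lambda\le2^J<4\lambda$. Note that $J\to\infty$.

\step{Step 2: Dyadic approximation and localization.}
By \eqref{strict}, for every $k\ge J$ there are a subspace $V_k$ spanned by $2^k$ vectors and a map $v_k:\K\to V_k$ with $\|x-v_k(x)\|\le A2^{-sk}$. Let $(\varphi_j)$ list all these spanning vectors, and give level $k$ to those of $V_k$. Their weight is $2^{-(1+\delta)k}$. Since $\sum_{k\ge0}2^{-\delta k}\le2/\delta$, we may take
\[
Z=2/\delta,\qquad\omega=2^{-J},\qquad\text{so that}\quad\lambda\omega\le1/2 .
\]

Apply Lemma \ref{cover} to $v_J$ with $\eta=A2^{-sJ}$. For large $n$ we have $\eta\le\rho/2$, and hence $B_X(a_i,r)\subset\cO$. Moreover,
\[
\log M=O(J2^J)=O\bigl(\delta^{-1/(qs)}\log(1/\delta)\bigr).
\]
By \eqref{balance} and $R\ge2^{s/2}$, condition \eqref{small} holds.

\step{Step 3: Construction of the curves.}
Given $x\in\K$, choose $i$ with $\|v_J(x)-a_i\|\le\eta$. Set
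\[
G_J:=v_J(x)-a_i,\qquad G_k:=v_k(x)-v_{k-1}(x)\quad(k>J),\qquad G(z):=\sum_{k\ge J}G_kz^k .
\]
We have $R^k\|G_k\|\le(1+2^s)A2^{-\delta k/2}$, so the series converges uniformly on $\overline{\mathbb D_R}$. The curve $G$ is adapted and $G(1)=x-a_i$.

We now use Fourier type as in Peetre's comparison of real and complex interpolation \cite{Peetre}. By \eqref{fourier}, the mean of $\|G\|$ over $|z|=R$ is at most
\[
C_X\Bigl(\sum_kR^{kq}\|G_k\|^q\Bigr)^{1/q}\le4(1+2^s)C_XA\,\delta^{-1/q}.
\]
Lemma \ref{outer} gives an adapted curve $g=\psi G$ with $g(1)=x-a_i$ and $\sup\|g\|\le\Lambda$.

\step{Step 4: The width bound.}
Lemma \ref{key} applies with $\F=\K$. Inserting \eqref{lam} and \eqref{balance} into \eqref{asym} gives
\[
L_n\le\Bigl(s+\tfrac12+4s(4c_1)^{1/s}+o(1)\Bigr)\beta T^{\theta_q}.
\]
This is \eqref{upperq}. \qed

\begin{remark}
Counting ordered tuples in \eqref{euler} would replace $\Xi$ by $\sum_m(\lambda Z)^m$, which diverges for our parameters. In \cite{LZ} the analogous geometric series is made to converge by a finer localization. The unordered count costs only $\exp(O(\lambda Z))$. For $q=1$ the loss is then of order $\delta\log n+\delta^{-1-1/s}$, and balancing these terms produces the exponent $(s+1)/(2s+1)$.
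\end{remark}

\section{Proof of Theorem \ref{thm2}}\label{sec4}

For $1\le q\le2$, consider the compact convex set
\[
\Sigma_q:=\Bigl\{y\in\ell_q(\N_+;\R):\ \|y\|_q\le\tfrac12,\quad\Bigl(\sum_{j>l}|y_j|^q\Bigr)^{1/q}\le Al^{-s}\ \text{ for all }l\in\N_+\Bigr\}.
\]
It contains many sparse vectors whose entries have a large product. The following lemma is proved in Section \ref{secsparse}.

\begin{lemma}\label{sparse}
Let
\[
\gamma:=\Bigl(\frac{(1-\ee^{-s})A}{2\ee^26^s}\Bigr)^{q/(2qs+1)},\qquad m:=\lfloor\gamma T^{\theta_q}\rfloor .
\]
For all large $n$ there is a family $\cS_n$ of $2n$ distinct $m$-element subsets of $\N\cap(T^2+1,\infty)$ with the following property. Each $S\in\cS_n$ is the support of a nonnegative vector $y^S\in\Sigma_q$ satisfying
\begin{equation}\label{product}
(m!)^{1/q}\prod_{j\in S}y^S_j\ge\ee^m(2n)^{-s}.
\end{equation}
\end{lemma}

\subsection{Proof of Theorem \ref{thm2}}
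Let $r_j(\xi):=(-1)^{\lfloor2^j\xi\rfloor}$, $\xi\in\R$, $j\ge1$, be the Rademacher functions. They are independent symmetric signs on $[0,1]$, and $r_j$ has period $2^{1-j}$. Write $r_S:=\prod_{j\in S}r_j$, and let $\mathbb E$ denote the mean over $[0,1]$. A function of one variable is regarded as a function on $\Omega$ through the first coordinate. Define
\[
\K:=\Bigl\{1-\sum_{j\ge1}y_jr_j:\ y\in\Sigma_1\Bigr\}.
\]

\step{Step 1: Widths of the coefficient set.}
The set $\K$ is compact and convex, and $\|a-1\|_X\le1/2$ on $\K$. Approximation from $\spann\{1,r_1,\dots,r_n\}$ gives $d_{n+1}(\K)_X\le An^{-s}$. Thus (H) holds with $\rho=1/4$.

Fix a dyadic cube $\Delta\subset\Omega$. For large $n$, the functions $1,r_{n+1},\dots,r_{3n}$ are orthonormal for the normalized measure on $\Delta$. Hence $a\mapsto(|\Delta|^{-1}\int_\Delta ar_j)_{n<j\le3n}$ is a contraction from $X$ to $\ell_2^{2n}$. It maps the $2n$ points $1-A(3n)^{-s}r_j\in\K$ to orthogonal vectors of norm $A(3n)^{-s}$. By Lemma \ref{cov}, $d_n(\K)_X\asymp n^{-s}$.

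\step{Step 2: Walsh coefficients of the reciprocal.}
Apply Lemma \ref{sparse} with $q=1$. For $S\in\cS_n$ put $a_S:=1-\sum_{j\in S}y_j^Sr_j$ and $u_S:=u(a_S)$. If $S'\in\cS_n$ differs from $S$, it contains an index outside $S$. By independence,
\begin{equation}\label{off}
\mathbb E(r_{S'}/a_S)=0,\qquad S'\ne S .
\end{equation}
Every product of Rademacher functions has mean $0$ or $1$, and $y^S\ge0$. Keeping only the term of degree $m$ in the geometric series therefore gives
\begin{equation}\label{diag}
\mathbb E(r_S/a_S)=\sum_{k\ge0}\mathbb E\Bigl[r_S\Bigl(\sum_{j\in S}y^S_jr_j\Bigr)^k\Bigr]\ge m!\prod_{j\in S}y^S_j\ge\ee^m(2n)^{-s}.
\end{equation}

\step{Step 3: Oscillating test functions.}
We recover these numbers from $u_S$ by a device from the homogenization of laminates \cite{Tartar}. Since $f\ne0$, we have $u(1)\ne0$. The Poincar\'e inequality in the first coordinate gives $\partial_1u(1)\ne0$. Fix a real $\phi\in C_c^\infty(\Omega)$ with $\int_\Omega\phi\,\partial_1u(1)=1$.

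Because $y^S\in\Sigma_1$ is supported beyond $T^2+1$, we have $\|a_S-1\|_X\le AT^{-2s}$. By continuity of $u$, for large $n$,
\begin{equation}\label{flux}
\int_\Omega a_S\,\phi\,\partial_1u_S\ge\tfrac12,\qquad S\in\cS_n .
\end{equation}

For $S,S'\in\cS_n$, let $\chi:=r_{S'}/a_S-\mathbb E(r_{S'}/a_S)$. This function is bounded by $4$ and has mean zero over a period of length at most $2^{-T^2}$. Its primitive $\Psi(\xi):=\int_0^\xi\chi$ is therefore Lipschitz, with $|\Psi|\le4\cdot2^{-T^2}$. Testing \eqref{pde} with $v=\Psi\phi$ yields
\[
\int_\Omega a_S\,\chi\,\phi\,\partial_1u_S=\int_\Omega\Psi\,\bigl(f\phi-a_S\nabla u_S\cdot\nabla\phi\bigr)=O(2^{-T^2}),
\]
uniformly in $S$ and $S'$. By the definition of $\chi$, this says that
\begin{equation}\label{entries}
\int_\Omega r_{S'}\,\phi\,\partial_1u_S=\mathbb E(r_{S'}/a_S)\int_\Omega a_S\,\phi\,\partial_1u_S+O(2^{-T^2}).
\end{equation}

\step{Step 4: Widths of the solution manifold.}
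Define $Q_n:Y\to\ell_2(\cS_n)$ by $(Q_nv)_{S'}:=\int_\Omega r_{S'}\phi\,\partial_1v$. Choose an integer $D$ with $\Omega\subset(-D,D)^d$. The functions $r_{S'}$ are orthogonal on this cube, so Bessel's inequality bounds $\|Q_n\|$ independently of $n$.

By \eqref{off}--\eqref{entries}, the $2n$ vectors $Q_nu_S$ lie within $O(\sqrt n\,2^{-T^2})$ of orthogonal vectors of norm at least $\frac12\ee^m(2n)^{-s}$. Lemma \ref{cov} gives
\[
\|Q_n\|\,d_n(u(\K))_Y\ge\frac{\ee^m(2n)^{-s}}{2\sqrt2}-O\bigl(\sqrt n\,2^{-T^2}\bigr).
\]
The last term decays faster than every power of $n$. Hence $L_n\ge\gamma T^{\theta_1}-O(1)$, which proves the theorem. \qed

\subsection{Proof of Lemma \ref{sparse}}\label{secsparse}
Put $b_i:=\ee^{(m+i)h}$ for $0\le i\le m$, where $h>0$ is the unique solution of
\begin{equation}\label{defh}
\prod_{i=1}^m\frac{hb_i}3=\Bigl(\frac h3\Bigr)^m\ee^{hm(3m+1)/2}=2n .
\end{equation}
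Since $\theta_q>1/2$, we have $m^2/T\to\infty$, and so $h<1$ for large $n$. Then \eqref{defh} implies $n\le\ee^{2m^2h}$, that is,
\begin{equation}\label{lowh}
h\ge\frac T{2m^2}.
\end{equation}
Since $\theta_q<1$, the number $b_0\ge\ee^{T/(2m)}$ grows faster than every power of $T$. For large $n$ we thus have $b_0\ge T^2+1$ and $hb_0\ge6$. The disjoint sets $I_i:=\N\cap(b_{i-1},b_i]$, $1\le i\le m$, then satisfy
\[
|I_i|\ge(1-\ee^{-h})b_i-1\ge\frac{hb_i}2-1\ge\frac{hb_i}3 .
\]
By \eqref{defh}, at least $2n$ sets consist of exactly one point from each $I_i$. Let $\cS_n$ be any $2n$ of them.

Put $\kappa:=1-\ee^{-s}$. Define $y^S_j:=\kappa Ah^{1/q}b_i^{-s}$ for $j\in S\cap I_i$, and $y_j^S:=0$ for $j\notin S$. By concavity, $1-\ee^{-qsh}\ge\kappa h\ge\kappa^qh$. Hence, for every real $l>0$,
\[
\sum_{j>l}(y_j^S)^q\le\kappa^qA^qh\sum_{b_i>l}b_i^{-qs}\le\frac{\kappa^qh}{1-\ee^{-qsh}}\,A^ql^{-qs}\le A^ql^{-qs}.
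\]
The choice $l=b_0$ also gives $\|y^S\|_q\le1/2$ for large $n$. So $y^S\in\Sigma_q$.

Finally, $m!\ge(m/\ee)^m$ and \eqref{defh} give
\[
(m!)^{1/q}\prod_{j\in S}y_j^S\ge(2n)^{-s}\Bigl(\frac{\kappa A}{3^s\ee}\,m^{1/q}h^{s+1/q}\Bigr)^m .
\]
By \eqref{lowh} and the identity $(2s+1/q)\theta_q=s+1/q$,
\[
m^{1/q}h^{s+1/q}\ge2^{-s-1}\frac{T^{s+1/q}}{m^{2s+1/q}}\ge2^{-s-1}\gamma^{-2s-1/q}=\frac{3^s\ee^2}{\kappa A}.
\]
This proves \eqref{product}. \qed

\section{Proof of Theorems \ref{thm3} and \ref{thm4}}\label{sec5}

The examples in this section use the $m$-homogeneous polynomials
\[
\Pi_{q,m}(x):=\Bigl((m!)^{1/q}\prod_{j\in S}x_j\Bigr)_{S\subset\N_+,\ |S|=m},\qquad x\in\ell_q .
\]
For $1\le q\le2$, the multinomial theorem gives
\begin{equation}\label{pinorm}
\|\Pi_{q,m}(x)\|_2\le\|\Pi_{q,m}(x)\|_q\le\|x\|_q^m .
\end{equation}
Direct sums below are Hilbert direct sums.

\subsection{Proof of Theorem \ref{thm3}}
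The upper bound was proved in Section \ref{sec3}. For the example take $\K=\Sigma_q$, $\cO=B_{\ell_q}(0,3/4)$ and $u=\bigoplus_{m\ge1}\Pi_{q,m}$. By \eqref{pinorm} the series converges uniformly on $\cO$, so (H) holds with $\rho=1/4$.

Project onto the coordinates indexed by the family $\cS_n$ of Lemma \ref{sparse}. The $2n$ points $u(y^S)$ become orthogonal vectors of norm at least $\ee^m(2n)^{-s}$. Lemma \ref{cov} gives $L_n\ge\gamma T^{\theta_q}-O(1)$. \qed

\subsection{Proof of Theorem \ref{thm4}}
Put $\beta:=(2sA^2/\rho^2)^{1/(4s+1)}$. Steps 1--3 prove the upper bound, using \eqref{strict} and \eqref{param} with $q=2$. Steps 4 and 5 give the example.

\step{Step 1: Localization.}
Let
\[
N:=\lceil\delta^{-1/2-1/(2s)}\rceil,\qquad\eta:=AN^{-s},\qquad\omega:=N^{-1-\delta}.
\]
For large $n$ there is an orthogonal projection $Q$ onto a space $V$ with $1\le\dim V\le N$ such that $\|x-Qx\|\le\eta$ on $\K$. Lemma \ref{cover}, with $v=Q$, gives centers $a_1,\dots,a_M\in V$ with
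\[
\log M=O(N\log N)=o(T^{\theta_2}).
\]
They satisfy $B_X(a_i,r)\subset\cO$ for $r:=\rho-\eta$.

By compactness, $d_n(u(\K))$ is the supremum of $d_n(u(\F))$ over finite sets $\F\subset\K$. We fix such a set and prove a bound independent of it. Put $\F':=(I-Q)\F$ and $X_0:=\spann\F'\subset V^\perp$. Then
\begin{equation}\label{tail}
d_l(\F')\le A\max\{l,N\}^{-s},\qquad l\ge0 .
\end{equation}

\step{Step 2: An ellipsoid containing $\F'$.}
Optimal spaces for different dimensions need not be nested, and nesting them would spoil the constant. We use a separation argument instead. If $X_0=\{0\}$, this step is not needed.

Put $p:=2t(1+\delta)=2s-\delta$. Let $\mathcal H$ be the set of self-adjoint operators $H$ on $X_0$ with
\[
H\ge N^pI,\qquad\tr H^{-1/(2t)}\le1+1/\delta .
\]
This set is nonempty. It is convex, because $\tr H^{-1/(2t)}$ is the maximum over orthonormal bases $(e_j)$ of the convex functions $\sum_j\langle He_j,e_j\rangle^{-1/(2t)}$. We claim that some $H\in\mathcal H$ satisfies
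\begin{equation}\label{ellipsoid}
\langle Hx,x\rangle<\Gamma:=A^2\Bigl(2+\bigl(1+\tfrac1N\bigr)^{2s}\frac{2s}\delta\Bigr)\qquad\text{for all }x\in\F' .
\end{equation}

Suppose not. Then the convex set $\{(\langle Hx,x\rangle)_{x\in\F'}:H\in\mathcal H\}$ is disjoint from the open orthant $(-\infty,\Gamma)^{\F'}$. A separating functional has nonnegative coefficients. After normalization it is a probability measure $\mu$ on $\F'$ with $\int\langle Hx,x\rangle\,d\mu\ge\Gamma$ for all $H\in\mathcal H$.

Diagonalize $C_\mu$ on $X_0$, with eigenvalues $\sigma_1\ge\sigma_2\ge\cdots$. Let $H$ have the same eigenvectors, with eigenvalues $\max\{j,N\}^p$. Then $H\in\mathcal H$, since $\sum_j\max\{j,N\}^{-1-\delta}\le1+1/\delta$. Summation by parts, Lemma \ref{cov} and \eqref{tail} give
\begin{align*}
\int\langle Hx,x\rangle\,d\mu
&=N^p\sum_j\sigma_j+\sum_{l\ge N}\bigl((l+1)^p-l^p\bigr)\sum_{j>l}\sigma_j\\
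&\le A^2+A^2\bigl(1+\tfrac1N\bigr)^{2s}\,p\int_N^\infty\xi^{-1-\delta}\,d\xi<\Gamma .
\end{align*}
This contradiction proves \eqref{ellipsoid}.

\step{Step 3: The upper bound.}
Take an orthonormal eigenbasis of the operator $H$ in \eqref{ellipsoid}, and write its eigenvalues as $\widetilde w_j^{-2t}$. Adjoin an orthonormal basis of $V$, with $\widetilde w_j:=\omega$ for these vectors. The resulting orthonormal system $(\varphi_j)$ satisfies
\[
\widetilde w_j\le\omega,\qquad\sum_j\widetilde w_j\le Z:=2+1/\delta .
\]
Put $R:=1+\delta$, and let $k_j$ be the least integer with $R^{k_j}\ge\widetilde w_j^{-t}$. Then $w_j\le\widetilde w_j$ and $R^{k_j}\le R\widetilde w_j^{-t}$.

For $x\in\F$ choose $i$ with $\|Qx-a_i\|\le\eta$, and set
\[
g(z):=\sum_j\langle x-a_i,\varphi_j\rangle\,z^{k_j}\varphi_j .
\]
This curve is adapted and $g(1)=x-a_i$. By \eqref{ellipsoid} and $\omega^{-2t}\eta^2\le A^2$,
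\[
\sup_{\mathbb D_R}\|g\|\le\Lambda:=R(\Gamma+A^2)^{1/2}\sim A(2s/\delta)^{1/2}.
\]
For fixed $\alpha\in(0,1)$ we obtain $\lambda\sim\alpha^{-1/s}\beta^{2+1/(2s)}\delta^{-1/(2s)}$. In particular $\lambda\omega\le\lambda/N\to0$. Condition \eqref{small} holds, and none of $t,R,r,M,Z,\omega,\Lambda$ depends on $\F$. So \eqref{asym} and \eqref{balance} yield
\[
\limsup_{n\to\infty}L_n/T^{\theta_2}\le\bigl(s+\tfrac12+s\alpha^{-1/s}\bigr)\beta .
\]
Letting $\alpha\to1$ gives the constant $(2s+\frac12)\beta$.

\step{Step 4: Counting sets with a small product.}
Let $m:=\lfloor\beta T^{\theta_2}\rfloor$. We claim that, for large $n$, there are $2n$ distinct $m$-element sets $S\subset\N\cap(m,\infty)$ with
\begin{equation}\label{count}
\prod_{j\in S}j\le n\,(m!)^2\,T^{-m}\ee^{o(m)},
\end{equation}
uniformly in $S$.

Put $b:=m(m+1)$. The region
\[
\Bigl\{\xi\in\R^m:\ b\le\xi_1\le\dots\le\xi_m,\quad\prod_i\xi_i\le b^m\ee^U\Bigr\}
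\]
has volume
\[
\frac{b^m}{m!\,(m-1)!}\int_0^U\ee^vv^{m-1}\,dv,
\]
as the substitution $\xi_i=b\ee^{v_i}$ shows. Choose $U>0$ so that this volume is $2n$. Then $2n\le b^m\ee^UU^m$. Since $m\log T=o(T)$, this forces $U\ge(1-o(1))T$. Restricting the integral to $[U-1,U]$ now gives
\[
b^m\ee^U\le2\ee n\,(m!)^2(U-1)^{1-m}\le n\,(m!)^2\,T^{-m}\ee^{o(m)}.
\]

To each $\xi$ in the region assign the integers $j_i:=\lceil\xi_i\rceil+i$. They are strictly increasing and exceed $m$. Also $j_i\le(1+1/m)\xi_i$, so $\prod_ij_i\le\ee\,b^m\ee^U$. Each fiber of this assignment lies in a unit cube, so at least $2n$ different sets occur. This proves the claim.

\step{Step 5: The extremal example.}
In $X=\ell_2$ let
\[
\K:=\{x:|x_j|^2\le2sA^2j^{-2s-1}\text{ for all }j\ge1\},\qquad\cO:=\{x:\dist(x,\K)<\rho\}.
\]
Write $x_{>k}$ for the vector obtained from $x$ by setting its first $k$ coordinates to zero. On $\K$ we have $\|x_{>k}\|\le Ak^{-s}$, so $\K$ is compact and $d_k(\K)\le Ak^{-s}$. On $\cO$ we have $\|x_{>k}\|\le\rho_k:=\rho+Ak^{-s}$. By \eqref{pinorm}, the series
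\[
u(x):=\bigoplus_{k\ge1}k^{-2}\rho_k^{-k}\,\Pi_{2,k}(x_{>k})
\]
converges uniformly on $\cO$. Thus (H) holds.

Let $x_j=\pm\sqrt{2s}\,Aj^{-s-1/2}$ with independent symmetric signs. Project $u(x)$ onto the $2n$ coordinates $S$ found in Step 4. The resulting random vector takes finitely many values, and its covariance is diagonal with entries
\[
m^{-4}\rho_m^{-2m}\,m!\,(2sA^2)^m\prod_{j\in S}j^{-2s-1}.
\]
By Lemma \ref{cov}, $d_n(u(\K))^2$ is at least $n$ times the smallest entry. Using \eqref{count}, $\rho_m\to\rho$ and Stirling's formula, we get
\[
\ee^{2L_n}\ge\ee^{o(m)}\Bigl(\frac{2sA^2}{\rho^2}\Bigr)^m\frac{T^{(2s+1)m}}{(m!)^{4s+1}}
=\ee^{o(m)}\Bigl(\frac{(\beta T^{\theta_2})^m}{m!}\Bigr)^{4s+1}\ge\ee^{(4s+1)m+o(m)}.
\]
Hence $\liminf_nL_n/T^{\theta_2}\ge(2s+\frac12)\beta$, which matches the upper bound. \qed

\subsection{Proof of Corollary \ref{cor}}
We use two known facts about an infinite-dimensional space that does not contain the spaces $\ell_1^D$ uniformly. It has Fourier type greater than $1$, by Bourgain's theorem \cite{Bourgain}. It also contains copies of all $\ell_2^D$ that are uniformly isomorphic and uniformly complemented, by the theorems of Pisier \cite{Pisier} and of Figiel and Tomczak-Jaegermann \cite{FT}.

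Theorem \ref{thm1} gives $\theta(X)\le\theta_1$ for every $X$. By the first fact and Theorem \ref{thm3}, the inequality is strict unless $X$ contains the $\ell_1^D$ uniformly. Put $q=1$ if it does, and $q=2$ otherwise. It remains to show that $\theta(X)\ge\theta_q$.

\step{Step 1: Transfer of the polynomials.}
There is $C\ge1$ with the following property. For each finite $I\subset\N_+$ and each $m\ge1$, there are a linear contraction $\iota:\ell_q(I)\to X$ and an $m$-homogeneous polynomial $P$ on $X$ with
\[
\|P(x)\|_2\le(C\|x\|)^m,\qquad P(\iota y)=\Pi_{q,m}(y).
\]
For $q=2$, compose $\Pi_{2,m}$ with a left inverse of $\iota$ of norm at most $C$, which exists by the second fact.

For $q=1$, choose $\iota$ with $\|y\|_1\le C\|\iota y\|$. For each $\epsilon\in\{\pm1\}^I$, the Hahn--Banach theorem gives a functional $f_\epsilon$ of norm at most $C$ with $f_\epsilon(\iota y)=\sum_j\epsilon_jy_j$. Set
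\[
P(x)_S:=2^{-|I|}\sum_\epsilon f_\epsilon(x)^m\prod_{j\in S}\epsilon_j,\qquad S\subset I,\ |S|=m .
\]
The norm bound is Bessel's inequality, and $P(\iota y)_S=m!\prod_{j\in S}y_j$.

\step{Step 2: The example.}
Apply Lemma \ref{sparse} with $A=1$ along a sequence $n_1<n_2<\cdots$. Let it grow so fast that the degrees $m_k$ are distinct and the sets $I^{(k)}:=\bigcup_{S\in\cS_{n_k}}S$ are disjoint. Take $\iota_k$ and $P_k$ from Step 1, and put
\[
\K:=\{0\}\cup\bigcup_k\{\iota_ky^S:S\in\cS_{n_k}\},\qquad\cO:=B_X\bigl(0,1/(2C)\bigr),\qquad u:=\bigoplus_kP_k .
\]
Since $\|\iota_ky^S\|\le(\log n_k)^{-2s}$, the set $\K$ is compact, and it lies in $\cO$ if $n_1$ is large. Let $(e_j)$ be the unit vectors. There are at most $l$ vectors $\iota_ke_j$ with $k\ge1$, $j\in I^{(k)}$ and $j\le l$, and their span approximates $\K$ within $l^{-s}$. The series for $u$ converges uniformly on $\cO$. So (H) holds.

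As in the proof of Theorem \ref{thm3}, $L_{n_k}\ge\gamma(\log n_k)^{\theta_q}-O(1)$. Hence $\theta(X)\ge\theta_q$. \qed

\section{Conclusion}\label{sec6}
For sets with widths $O(n^{-s})$, the worst-case widths of a holomorphic image are
\[
n^{-s}\exp\Bigl(\Theta\bigl((\log n)^{\frac{s+1}{2s+1}}\bigr)\Bigr),
\]
and the diffusion equation realizes this order. The exponent of the logarithm is strictly smaller exactly when the parameter space does not contain the spaces $\ell_1^D$ uniformly. Among infinite-dimensional spaces it is smallest for Hilbert spaces, where the leading constant is given by Theorem \ref{thm4}.

Two questions are left open. One is the best constant $C_s$ in Theorem \ref{thm1}. The other is the value of $\theta(L^p)$ for $2<p<\infty$, which our results place between $\theta_2$ and $\theta_{p'}$.

\end{document}
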